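# The 174 Subdivisions of the Hexahedron into Tetrahedra, Counted by Hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** In how many ways can a hexahedron be cut into tetrahedra without adding vertices? Pellerin, Verhetsel and Remacle showed that there are 174 up to symmetry. Their proof starts from the computer census of the 1296 triangulated 3-spheres with nine vertices, and filters and compares the resulting balls by computer. We give a self-contained proof that uses neither a census nor a computer. When opposite vertices receive the same color, a subdivision becomes a system of short disjoint paths in four copies of the graph of the cube. These systems can be listed by hand.

## 1 Introduction

One way to build a hexahedral finite element mesh is to start from a tetrahedral mesh and merge groups of tetrahedra [Meshkat and Talmor 2000; Sokolov et al. 2016]. This raises the question of which groups form a hexahedron. Pellerin, Verhetsel and Remacle [2018] proved that there are 174 combinatorial patterns.

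Our contribution is an elementary proof of this theorem. We color the eight vertices with four colors, one for each pair of opposite vertices. Once the boundary and the four-colored tetrahedra are fixed, the three-colored tetrahedra form paths with known endpoints. The paths in turn determine the two-colored tetrahedra.

The proof is a case analysis, and all of it is given here. Beyond textbook topology it uses no outside result. It also gives the number of tetrahedra of each subdivision (Table 1). We do not treat the separate question of geometrical realization.

**Table 1.** Numbers of triangulations up to isomorphism, by number of tetrahedra and by the section in which they are found.

| #tets | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | Sum |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| §3.3 | | | | | 1 | 1 | 3 | 1 | 4 | 2 | 1 | 13 |
| §3.4 | 1 | 3 | 3 | | 1 | 1 | | 1 | 1 | | | 11 |
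| §3.5 | | 2 | 2 | 6 | 6 | 13 | 18 | 13 | 7 | 6 | 5 | 78 |
| §3.6 | | | | 1 | 4 | 4 | 9 | 9 | 6 | 3 | | 36 |
| §3.7 | | | | | 1 | 1 | 5 | 6 | 10 | 8 | 5 | 36 |
| all | 1 | 5 | 5 | 7 | 13 | 20 | 35 | 30 | 28 | 19 | 11 | 174 |

## 2 Related work

*The cube.* The geometric cube has 74 triangulations in six classes [De Loera et al. 2010]. We keep the terms corner, regular tetrahedron and diameter from that classification.

*The hexahedron.* Pellerin et al. [2018] delete a vertex in every possible way from the 1296 spheres of Altshuler and Steinberg [1976]. They keep the balls with a suitable boundary and sort them with graph isomorphism software. We know of no other proof. Bagchi and Datta [2008] proved by hand that only one nine-vertex 3-manifold is not a sphere, without enumerating the spheres. Our Lemma 3.2 uses complementary induced subcomplexes, as they do.

*Colorings.* Following paths through simplices that miss one color is the classical proof of Sperner's lemma [Cohen 1967]. Our loops are analogous to the bicolored cycles of crystallization theory [Ferri et al. 1986]. Recognizing a 3-manifold by its Euler characteristic is also classical [Seifert and Threlfall 1934].

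## 3 Combinatorial Triangulations

Label four pairwise non-adjacent vertices of the hexahedron by the *digits* 1, 2, 3, 4. Label the opposite vertices by the *letters* a = 1′, b = 2′, c = 3′, d = 4′. Throughout, {i,j,k,l} = {1,2,3,4}. The facets are the sets ijk′l′ and the *diameters* are the pairs ii′. The vertices i and i′ have *color* i. The 48 symmetries are generated by the permutations of colors and the map κ: i ↔ i′.

A *triangulation* of the hexahedron is a combinatorial 3-manifold on these eight vertices whose boundary consists of the six facets, each cut into two triangles. Two triangulations are *isomorphic* if a symmetry maps one to the other. A *boundary tetrahedron* is one whose vertices are those of a facet.

**Theorem 3.1** (Pellerin, Verhetsel and Remacle). *Up to isomorphism, the hexahedron has exactly 174 triangulations without boundary tetrahedra.*

From now on T is such a triangulation, with t tetrahedra and e interior edges. We show that T is a ball (Section 3.1) and encode it by paths (Section 3.2). We then settle two exceptional situations (Section 3.3), list the possible endpoints of the paths (Section 3.4), and find the paths (Sections 3.5 to 3.7).

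The boundary diagonals form a graph G on the digits and a graph G′ on the letters, and ij ∈ G exactly when k′l′ ∉ G′. The boundary triangles on ij ∈ G are ijk′ and ijl′, and similarly for G′. The *degree* of a vertex means its degree in G ∪ G′. The eleven graphs on four vertices give seven boundaries up to symmetry (Table 2).

**Table 2.** The seven boundaries. C′ and D′ are relabelings of C and D.

| | G | G′ |
|---|---|---|
| K | all pairs | none |
| B | all but 12 | cd |
| C | 13, 14, 23, 24 | ab, cd |
| D | 12, 14, 24, 34 | ad, bd |
| Y | 14, 24, 34 | ad, bd, cd |
| Δ | 12, 13, 23 | ab, ac, bc |
| P | 12, 23, 34 | ac, bc, bd |
| C′ | 12, 34 | ac, ad, bc, bd |
| D′ | 12, 23 | ab, ac, bc, bd |

### 3.1 Triangulations Are 3-Balls

Let M be the closed manifold obtained from T by coning its boundary to a new vertex ∞.

**Lemma 3.2.** *M is a 3-sphere. If T contains all four triangles on a set of four vertices, then it contains their tetrahedron.*

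*Proof.* Let F and F′ be opposite facets. Suppose first that all four triangles on F are present. They form a two-sided sphere in M. The triangles through ∞ show that the edges from F to ∞ and the eight boundary edges from F to F′ all leave this sphere on the same side. On the other side, each of the four triangles has an apex in F′. No apex serves twice, since it would then be joined on that side to all of F, including its neighbor in the hexahedron. This gives 8 + 12 edges between F and F′, but only 16 are possible.

So the subcomplex induced on a facet is either collapsible, or consists of two triangles and a *bare* second diagonal. The subcomplex induced on F′ ∪ {∞} collapses to the one on F′. Now M is the union of regular neighborhoods of the subcomplexes on F and on F′ ∪ {∞}, glued along their boundary [Rourke and Sanderson 1972]. In particular these have the same Euler characteristic. If one is collapsible, then both neighborhoods are balls and M is a sphere.

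Otherwise every facet has a bare diagonal, whose link is a cycle in the opposite facet. If one such link contains the opposite bare diagonal, then the two neighborhoods have meridians that cross once, and again M is a sphere.

Assume that this never happens, and use κ to arrange |G| ≤ 3. Let 12 ∉ G, and recall that a triangle within a facet is now a boundary triangle.

- If 34 ∈ G, the link of 12 contains 3–a–4 or 3–b–4. So G contains the triangle 234 or 134.
- If 34 ∉ G, the link contains a–3–b or a–4–b. So 1 and 2 have a common neighbor in G.

The same holds for every non-edge. If G had no triangle, the first point would make it empty or a perfect matching, contradicting the second. So G is a triangle, say 123, and the link of i4 is the cycle jkd. The link of 4 then contains the boundary of 123d, which is impossible.

Finally, four triangles as in the statement separate the sphere M. The other four vertices of T are adjacent to ∞, so they lie on its side. The other side is therefore a single tetrahedron. ∎

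### 3.2 From Tetrahedra to Paths

**Frames.** The permitted four-colored tetrahedra are the two *regular* ones, E = 1234 and O = abcd, and the eight *corners*. The corner v consists of v and its three neighbors; for example, the corner d is 123d. The *frame* of T consists of its boundary and its four-colored tetrahedra. We write P(E,a,d,1) for the boundary P together with E and the corners a, d, 1.

A corner v has degree at most 2. Indeed, each boundary diagonal at v gives a 3-cycle in the link of v, formed by the rest of that facet. This cycle must enclose a vertex, and in degree 3 the link has at most one interior vertex. Thus every corner has a boundary triangle.

**Paths.** The eight triangles with colors i, j, k are the vertices of a cube graph Q_l. A tetrahedron with these colors contains two of them and is an edge of Q_l. We call it a *step* of its repeated color.

A three-colored triangle is a *terminal* if it occurs once in the frame, as a boundary triangle or as a face of a four-colored tetrahedron. It is *blocked* if it occurs twice. The steps of T form disjoint paths that pair the terminals and avoid the blocked triangles. They might also form cycles, which we exclude below. We write x[w] for the path from x whose steps have the colors w. Thus 12c[23] is 12c, 1bc, 1b3, and consists of the tetrahedra 12bc and 1b3c.

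**Directions.** Orient each three-colored triangle as its colors are oriented in the boundary of a fixed simplex on the four colors. An orientation of T then gives the triangle a transverse direction. A step is entered through one triangle and left through the other. A four-colored tetrahedron either *emits* through all four faces or *absorbs* through all four.

Orient T so that the boundary triangles with two digits point outward; those with two letters then point inward. Letter corners emit and digit corners absorb. Call E *positive* if it absorbs and O *positive* if it emits, as they do in the triangulations with five tetrahedra. Otherwise call them *negative*, and write E⁻ and O⁻ in frames.

Paths run from *sources* to *sinks*. Let α be the number of letter corners, minus 1 if E is positive and plus 1 if E is negative. Define β in the same way from the digit corners and O. Counting sources and sinks in Q₄ gives

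α − β = |G| − 3.  (1)

Comparing orientations with the triangulation K(E,a,b,c,d) gives two further facts, valid for any labeling.

- **(+)** If E is positive and 34 ∈ G, then the link of 34, read from a to b, passes 2 before 1.
- **(−)** If E is negative and 12, 23 ∈ G, then in the link of 2 the vertex 4 lies on the same side of the chord 13 as d. Hence 24 ∉ G, and the second tetrahedron on 124 is 124b or 124d.

**Loops.** The four edges with colors i, j are the vertices of a square S_ij, whose sides are the four triangles with these colors. For example, S₁₂ is 12, a2, ab, 1b. Paths in Q_k and Q_l project to walks in S_ij.

At each edge with colors i, j, join the two boundary triangles that contain it, if any. Also join the two faces that contain it in each four-colored tetrahedron. These joins close the walks up into *loops*, which may be constant. In particular, if an edge lies in exactly two terminals, their walks are joined.

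**Proposition 3.3.** *Take a frame and a system of disjoint paths that pairs its terminals and avoids its blocked triangles. Add the tetrahedron ii′jj′ whenever a loop goes round S_ij. The result is a triangulation if and only if the following conditions hold.*

- **(L)** *In each square the loops are vertex-disjoint. Each either goes once round the square, or runs along a simple path of at most three sides and back.*
- **(N)** *t = e + 5.*
- **(V)** *The tetrahedra do not include the set {1234, 124d, 134d, 234d} or any symmetric copy of it.*

*Every triangulation arises in this way exactly once.*

*Proof.* Let T be a triangulation. Delete a and b from the link of 12 in M. The remaining arcs correspond to the visits of the loops to 12, and the same holds for every two-colored edge.

If 12ab is in T, then each side of S₁₂ lies in one step and each vertex is visited once. So a single loop goes round. Otherwise each side lies in zero or two steps, and by Lemma 3.2 some side lies in none. A vertex between two used sides is passed through twice, and any other vertex is visited at most once. This proves (L).

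A cycle of steps would be a loop by itself in three squares. It would avoid the two hexahedron edges of each square, which lie on other loops. All three projections would then be constant, so there is no such cycle. Condition (N) says that χ(M) = 0, and (V) holds because vertex links are spheres.

Conversely, assume the three conditions and cone off the boundary. By (L), every triangle lies in two tetrahedra, and every edge other than a diameter has a single cycle as its link. Split each diameter into one edge per component of its link, creating s extra edges. The vertex links are now closed surfaces.

These surfaces are connected. A component of the link of 1 that misses ∞ also misses b, c, d. Its triangles would form a mod 2 cycle on 2, 3, 4, a, contrary to (V). The Euler characteristic of the split complex is therefore

9 − (26 + e + s) + (t + 12) = Σ_v (1 − χ(link v)/2) ≥ 0.

By (N) the left side is −s. So s = 0 and all vertex links are spheres. ∎

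**Using the conditions.** All three conditions can be read from the words. The number t counts the four-colored tetrahedra, the steps, and the loops that go round. The number e counts the colors occurring in the words and the non-boundary facet diagonals in use. Every system retained below satisfies the three conditions. We give reasons for those that are discarded.

A vertex is *finished*, and an edge is *sealed*, once its link is complete. No further tetrahedron may contain it. An edge with a constant loop is sealed. A corner of degree 0 finishes its vertex, and a corner of degree 1 seals the edge between its two boundary triangles. A two-colored edge that does not occur in the frame is *free*.

We use two consequences of (L).

- **(H)** In a *hairpin* [iji], the edge common to the two middle triangles is free. Indeed, a loop turns back at this edge, so it visits it only once.
- **(R)** Suppose that E is negative, that ij ∈ G, and that each other vertex of S_ij has all its terminals in one cube. Then the walks from Q_k and Q_l meet only at ij. Indeed, a loop can change cube only at ij, and its two parts cannot lie on the same side of ij.

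### 3.3 Pinched Triangulations

Call T *pinched* if, up to symmetry, one of the following holds:

- it has a corner of degree 2;
- E is positive, 34 ∈ G, and neither a nor b is a corner.

**A corner of degree 2.** Let it be d, with ad, bd ∈ G′. In the link of d, the cycles 2a3 and 1b3 enclose one vertex each. Using (12), we may take these to be c and 4 respectively. So T contains

123d, 23cd, a2cd, a3cd, 134d, 1b4d, b34d.

By Lemma 3.2, 1b3 is not a triangle of T.

In the link of 2 it remains to fill the cycle 13c, and also the cycle a4c if 24 ∈ G. In that case a4c encloses b, and 13c is a triangle. If 24 ∉ G, then 13c is a triangle, or it is subdivided by 4, possibly with b inserted in 34c or in 14c. The only other filling without 13b has 4 inside 13b. It would close the link of the boundary edge b4 into a cycle.

In the link of b it remains to fill 1c4 if bc ∈ G′, and 3a4 if ab ∈ G′. Each of these cycles must enclose a vertex.

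- If 2b is not an edge, then there is nothing to fill, or c lies in 3a4, or a lies in 1c4.
- If 2b has link a4c, the last two options remain, with 2 inserted in a4c.
- If 2b has link 34c, then 2 and c lie in 3a4.
- If 2b has link 14c, then 2 fills 1c4, and no vertex is left for 3a4.

The remaining tetrahedra lie on 1, 3, 4, a, c. Their boundary mod 2 is known, so they are determined up to complement among the five tetrahedra on these vertices. In all but the first case, one of the two choices uses a sealed edge 13, a3 or c4. We obtain the following ten triangulations.

| added at 2 | added at b | remaining | boundary | t |
|---|---|---|---|---|
| 123c | | 134c, a34c | P | 10 |
| 123c | | 13ac, 13a4, 1ac4 | P | 11 |
| 123c | ab3c, b34c, abc4 | 134c | D | 12 |
| 123c | 1abc, 1ab4, abc4 | 13ac, 13a4 | C | 13 |
| 123c, a2bc, a2b4, 2bc4 | ab3c, b34c | 134c | Δ | 14 |
| 123c, a2bc, a2b4, 2bc4 | 1abc, 1ab4 | 13ac, 13a4 | P | 15 |
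| E, 124c, 234c | | a34c | P | 11 |
| E, 124c, 234c | ab3c, b34c, abc4 | | D | 13 |
| E, 124c, 234b, 23bc, 2bc4 | ab3c, abc4 | | D | 14 |
| E, 234c, 12b4, 12bc, 2bc4 | | a34c | C | 13 |

They are distinguished by t, the type of boundary, and the presence of a regular tetrahedron.

**The second kind.** Assume now that no corner has degree 2. By (+), and up to (34), the link of 34 is a, c, 2, 1, d, b. This order prevents 1 from lying on the boundary of the link of 3, so 13 ∉ G.

The rest of that link is the pentagon a, c, 2, 1, d. If 23 ∈ G, it gives a23c and 123d. Otherwise it is a fan. The fan at 2 gives a boundary tetrahedron, and the fan at d gives a corner of degree at least 2. The fans at 1 and c give 123c, and the fan at a gives a23c, 123a, 13ad. The symmetry (12)(34) yields the same statements at the vertex 4.

Suppose 12 ∉ G. Then 23, 14 ∉ G, since otherwise d or c is a corner of degree 2. So G = {34} and α = −1, and (1) gives β = 1. But 1 and 2 have degree 0 and lie in E, the links of 3 and 4 show that they are not corners, and (−) forbids O⁻. Hence 12 ∈ G.

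Now (+) excludes 123c and 124d. Complete the link of 12, noting that a is finished if 123d is present and b is finished if 124c is. Then T consists of:

- E, a34c, 234c, 134d, b34d, a23c, 1b4d;
- either 123d, or 123a, 13ad, 12ad;
- either 124c, or 12b4, 2bc4, 12bc.

This gives three classes, with t = 9, 11, 13. There are **13** pinched classes in all.

### 3.4 The Remaining Frames

Let T be unpinched, so that its corners have degree at most 1. By Lemma 3.2, no two corners are adjacent in G ∪ G′. A corner of degree 0 excludes the regular tetrahedron through its vertex.

The boundary Y imposes one more rule: *if a and 1 are both corners, then an odd number of E, b, c are present*, and similarly for the other colors. Indeed, a4 and 1d are sealed, so 134 and 1c4 can only be joined to each other. Hence both or neither are terminals.

**No regular tetrahedron.** These rules and (1) leave 18 frames up to symmetry:

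- K(a,b,c), B(a,b), B(a,c), C(d), Δ(), Δ(d,4);
- D(c), D(a), D(a,b,3), D(a,c,3);
- Y(), Y(c,1), Y(a,c,1,2), Y(a,c,1,3);
- P(), P(a,1), P(a,4), P(a,d,1,4).

**E positive, O positive or absent.** The letters that are not corners form a clique of G′, say of size m. Equation (1) reads β = |G′| − m. If O is present, the digits that are not corners form a clique of G.

The cases with β = −1 need O but have a letter corner of degree 0. The case m = 4 needs two digit corners of degree 0. This leaves 11 frames:

- m = 0: K(E,a,b,c,d);
- m = 1: B(E,a,b,c), D(E,a,b,c,3), Y(E,a,b,c,1,2), Y(E,O,a,b,c,1,2,3);
- m = 2: D(E,a,c), Y(E,a,b,3), P(E,a,d,1), P(E,O,a,d,1,4);
- m = 3: Δ(E,d), D′(E,d,1).

**E negative.** There is no letter corner, so β = 4 − |G|. Digit corners have degree 1, and G has maximum degree at most 2 by (−). In Δ(E⁻,O⁻), the rule (−) forces 124d, 134d, 234d, contrary to (V). This leaves 6 frames:

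C(E⁻), D′(E⁻,1,3), C′(E⁻,1,3), P(E⁻,1), P(E⁻,O,1,4), P(E⁻,O⁻).

We must count the systems of each frame up to the symmetries of that frame. In seven frames, the finished vertices leave only terminals available in the cubes that have any, so the paths are single steps.

- K(E,a,b,c,d), K(a,b,c) and B(E,a,b,c) have one system each, with t = 5, 6, 7.
- In B(a,b) and D(E,a,b,c,3), the terminals fill one face in each of two cubes. The two matchings have equal or different colors. This gives t = 6, 7 and t = 9, 10 respectively.
- In Δ(d,4) and Y(E,O,a,b,c,1,2,3), the terminals fill Q₄. Its nine perfect matchings form two classes. This gives t = 6, 7 and t = 12, 13 respectively.

These frames give **11** classes.

### 3.5 Nine Frames without a Regular Tetrahedron

Terminals are listed cube by cube, as sources → sinks. In a list of values of t, an exponent gives the number of classes.

**B(a,c).** 12c → 1b3; 124 → 1b4; 1cd → 13d; 234, 2cd → 23d, b34.

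Here a is finished and c4 is sealed. By (H), the paths in Q₃ and Q₂ are single steps. In Q₄ we have 12c[32] or 12c[23]. In Q₁ we have 234[2] with 2cd[3] or 2cd[232], or else 234[4] with 2cd[234].

In S₂₃ the three choices in Q₁ give the walks 2c–23–b3, 2c–bc–b3–23–b3, and 2c–bc–b3 with 23 sealed. By (L), 12c[32] fits only the first, while 12c[23] fits all three. There are **4** classes, t = 8, 9, 10, 11. All but the first use the free edge bc.

**D(c).** 124, 1bd, a2d → 12d, 1b4, a24; a3d → a34; b3d → b34.

As c is finished, the last two paths are a3d[4] or [141], and b3d[4] or [242]. The two non-terminals of Q₃ can serve only one path. Up to (12) there are three cases.

- 124 → 12d, 1bd → 1b4, a2d → a24. Then S₁₄ and S₂₄ have two loops each, and all steps have color 4.
- 124[2], 1bd[2], and a2d[4] or [242]. The edge 14 is sealed, which forces a3d[4]. The square S₂₄ allows at most one of the hairpins b3d[242] and a2d[242]. These use the free edges 23 and ab respectively.
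- 124[2], a2d[1], 1bd[142]. This uses ab and seals 14 and 2d, so the other paths are single steps.

There are **5** classes, t = 6, 7, 8², 9.

**C(d).** 123, ab3 → 1b3, a23; 12d, ab4 → 1b4, a24; 1cd → 1c4; 2cd → 2c4.

For use in Section 3.6, we argue without the fact that 3d is sealed. The last two paths are loops by themselves in S₁₃ and S₂₃. So they are 1cd[4] or [141], and 2cd[4] or [242]. Also Q₄ avoids 1c and 2c, so up to (12) it contains 123[2], ab3[2].

If 12d → 1b4, then S₁₂ has two loops and Q₃ has no step of color 1. The path from ab4 is then a loop of S₁₄, which forces 1cd[4]. If 12d → a24, the path from ab4 is a loop of S₂₄, which forces 2cd[4]. Applying (L) to S₂₄ in the first case and to S₁₄ in the second leaves **10** classes.

| 12d | ab4 | 1cd | 2cd | free edges | t |
|---|---|---|---|---|---|
| [42] | [2] | [4] | [4] | none | 8 |
| [24] | [2] | [4] | [4] | bd | 9 |
| [24] | [2] | [4] | [242] | bd, bc | 10 |
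| [24] | [424] | [4] | [4] | ad, bd | 10 |
| [41] | [1] | [4] | [4] | none | 9 |
| [14] | [1] | [4] | [4] | ad | 10 |
| [14] | [1] | [141] | [4] | ad, ac | 11 |
| [14] | [414] | [4] | [4] | ad, bd | 11 |
| [2124] | [1] | [4] | [4] | ad, bd | 11 |
| [2124] | [1] | [141] | [4] | ad, bd, ac | 12 |

**Y().** 1bd, a2d → 1b4, a24, and its images under (123).

Call Q₃ *crossed* if 1bd → a24. Its paths are then both [241] or both [142]. Two crossed cubes would give two intersecting loops. Two uncrossed cubes give two loops in their common square S_i4, and so have no step of color i.

If exactly one cube is crossed, it gives loops of length at least 6 in the squares it shares with the others. So all other steps have color 4, and t = 11, e = 5, contrary to (N). Hence no cube is crossed. There is **1** class, t = 6, with no free edge.

**P().** 1bc, a2c → 12c, a23; 1bd → 12d; and their images under (14)(23).

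Call Q₄ *crossed* if a2c → 12c, and likewise for Q₁. If Q₄ is uncrossed, its paths are loops by themselves in S₁₃ and S₁₂. They are therefore 1bc[2] or [323], and a2c[3] or [232].

Suppose neither cube is crossed. The path in Q₃ avoids a2 and b4, so it is a single step, and likewise in Q₂. The loop of S₂₃ has length 4, plus 2 for each hairpin, so there is at most one hairpin. The four hairpins are equivalent, and use 13, ab, 24 and cd. This gives t = 7, 8.

Suppose Q₄ is crossed. Then a2c → 12c is a loop of S₂₃, so it is one step and seals 2c. The other path uses b3, so Q₁ is uncrossed. Its paths avoid 2c, so they are single steps and seal b4 and 3d. The remaining two paths are separate loops of S₁₄, so they are 1bd[2] or [121], and ac4[3] or [131]. The squares S₁₂ and S₁₃ allow the following.

| path from 1bc | its free edges | optional hairpins |
|---|---|---|
| [321] | 13 | ac4[131], using 14 |
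| [132] | ab | 1bd[121], using ad |
| [312] | 13, ab | either or both |
| [13121] | 13, ab | none |

The symmetry κ(23) fixes three of these nine systems, leaving six classes. In all there are **8** classes, t = 7, 8, 9, 10³, 11, 12.

**D(a).** a23 → 12c; 1bd, a2d → 1b4, 12d; a3d → 1c4; 234, b3d → 2c4, b34.

As a4 is sealed, Q₃ contains 1bd[4] and a2d[1], which seal 1b and 2d. Each other cube is reduced to a 2 × 3 grid, with these candidates:

- Q₄: a23[13], [31] or [2321];
- Q₂: a3d[314], [134], [143] or [31343];
- Q₁: (x) 234[3], b3d[4]; (y) 234[3], b3d[343]; (z) 234[2], b3d[342].

The square S₂₃ allows [2321] only with (z). The square S₃₄ allows [143] and [31343] only with (x). The square S₁₃ forbids [31343] with [13]. The frame has no symmetry, so there are 7 + 4 + 6 = **17** classes, t = 10, 11³, 12⁵, 13⁴, 14³, 15.

**Δ().** 1bc, a2c, ab3 → 12c, a23, 1b3; ab4 → 12d and its images under (123).

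In Q₄, the triangle 123 is adjacent only to sinks and abc only to sources. So up to (12) the paths are 1bc[2], a2c[3], ab3[1], which seal 1c, a2, b3. The path from ab4 is then [412], [142], [124] or [41424], and cyclically for the other two.

All 27 choices of short words satisfy (L). The long word ab4[41424] requires ac4[431] or [341] by S₁₄, and bc4[243] or [234] by S₂₄. So there are 27 + 3·4 = 39 systems.

Six symmetries preserve the matching in Q₄. The two rotations fix 3 systems each, and κ(12), κ(13), κ(23) fix 5 each. By Burnside's lemma there are (39 + 6 + 15)/6 = **10** classes, t = 12, 13², 14³, 15⁴.

**P(a,1).** a2c → 12c; a24 → 12d; ac4 → 1cd; 234, b3d, bc4 → 23d, b34, bcd.

As a3 and 1b are sealed, the first path is one step and seals 2c. So Q₁ contains one of three matchings:

- μ₄: 234[4], b3d[4], bc4[4];
- μ₂: 234[2], b3d[2], bc4[4];
- μ₃: 234[4], b3d[3], bc4[3].

The other paths are a24[14], [41] or [2421], and ac4[14], [41] or [1343]. The square S₂₄ allows [2421] only with μ₂, and S₃₄ allows [1343] only with μ₃. Of these 4 + 6 + 6 systems, κ(23) fixes two. There are **9** classes, t = 10, 11⁴, 12³, 13.

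**P(a,4).** 1bc, a2c → 12c, abc; 1bd, a24 → 12d, ab4; 234, b3d → 23d, b34.

In S₂₃ the loops from Q₄ occupy 2c and bc, and those from Q₁ occupy 23 and b3. So Q₄ has two parallel steps of a color p ∈ {1,2}, and Q₁ has two of a color q ∈ {2,4}.

If 1bd → 12d, each path of Q₃ is [2], [121] or [424]. The square S₁₂ allows [121] only if p = 1, and only once. The square S₂₄ allows [424] only if q = 4, and only once. Hairpins of different kinds would meet. This gives 1 + 3 + 3 + 5 systems.

If 1bd → ab4, each path is [14] or [41]. The case p = q = 2 violates (N), which leaves 3·4 systems.

The symmetry κ(14) fixes four of the 24 systems. There are **14** classes, t = 8, 9, 10⁴, 11⁶, 12².

The nine frames give **78** classes.

### 3.6 Eleven Frames Obtained by Relabeling

In each frame of Table 3, and in its model, the four-colored tetrahedra can be removed one at a time, corners first. At its turn, each has three triangles on the boundary, or has two and its remaining edge is interior. What is left is a ball without four-colored tetrahedra, bounded by the terminals. Its interior edges are diameters or free edges. Conversely, the removed tetrahedra can be glued back onto any such ball.

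Table 3 gives a permutation of the vertices that preserves opposite pairs and maps the terminals of the frame to those of the model. It is specified by the images of 1, 2, 3, 4. The systems of the frame therefore correspond to those systems of the model, symmetric copies included, that use only the listed free edges. All listed edges are free in the model except 3d, which we allowed for in C(d).

**Table 3.** Frames reduced to Section 3.5. Free edges and symmetries are written in the labels of the model. A dash marks a frame with a single system.

| frame | model | 1234 ↦ | free edges | symmetry | t |
|---|---|---|---|---|---|
| D(E,a,c) | B(a,c) | 241c | bd | – | 9 |
| D(a,c,3) | D(c) | 143b | 13 | none | 8, 9², 10 |
| Y(E,a,b,c,1,2) | D(c) | 124c | ab | (12) | 11, 12, 13, 14 |
| D(a,b,3) | C(d) | 124c | ad, bd, 3d | (12) | 10, 11², 12², 13² |
| Y(E,a,b,3) | C(d) | 123d | ac, bc | (12) | 11, 12 |
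| P(E,a,d,1) | C(d) | 4ca2 | bd, 3d | none | 11², 12³, 13 |
| Y(a,c,1,3) | Y() | 143b | 13, ac | – | 10 |
| Y(c,1) | P() | 124c | 14, 24, ab, ad | κ(14) | 9, 10, 11, 12 |
| Y(a,c,1,2) | P() | 123d | 13, ab | κ(23) | 11, 12, 13, 14² |
| P(a,d,1,4) | P() | 1cb4 | 14, ad | – | 11 |
| P(E,O,a,d,1,4) | P() | 2da3 | none | – | 13 |

These frames give **36** classes.

### 3.7 The Last Eight Frames

**Δ(E,d).** The cube Q₄ is as in Δ(), and we choose the same matching. The other terminals are ab4 → 124 and its images under (123). As d is finished and a2, b3, 1c are sealed, the paths are ab4[12], bc4[23], ac4[31]. There is **1** class, t = 11.

**D′(E,d,1).** a2c, ab3 → 12c, a23; ab4 → 124; 13d, ac4 → 134, 1cd; b3d, bc4 → 234, bcd.

The triangle 123 is blocked, and 1b and 2d are sealed. This forces a2c[1], ab3[2] and ab4[21], and seals 2c and a3. In Q₂ we have 13d[4] with ac4[14] or [41], or else 13d[3] with ac4[13]. In Q₁ we have b3d[3], bc4[32], or else bc4[4], b3d[42]. All combinations are valid and there is no symmetry. There are **6** classes, t = 13², 14³, 15.

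**C(E⁻).** 123, ab3 → 1b3, a23, and a symmetric copy in each other cube.

By (R), Q₄ avoids 1c and 2c, so it has two parallel steps. The same holds in every cube. Let f(l) be the color of the steps in Q_l, so that f maps {1,2} to {3,4} and {3,4} to {1,2}. Up to symmetry, f is constant on both pairs, constant on exactly one, an involution, or a 4-cycle. There are **4** classes, t = 9, 10, 11².

**D′(E⁻,1,3).** 123, a2c → 12c, a23; 124, ab4 → 12d, abd; 134, ac4 → 1cd, a3d; 234, bc4 → 23d, bcd.

The edges 1b and b3 are sealed. So Q₄ has two parallel steps, of color 3 up to (13). By (H), Q₃ and Q₁ each have two steps of color 4.

The paths of Q₂ have length 2. By (V), the one from 134 does not begin with color 4, so it is [34] or [14]. By S₃₄ or S₁₄ respectively, the other path has the same word. There are **2** classes, t = 13, 14.

**C′(E⁻,1,3).** 123, a2c → 12c, ab3; 124, a2d → 12d, abd; and their images under (13)(24).

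The edges 1b and 3d are sealed. In Q₄ we have 123[3] with a2c[32] or [23], or else 123[12] with a2c[1]. By (H), Q₃ contains 124[4], a2d[2], or else 124[124], a2d[1].

The second choice in Q₃ forces 123[3] by S₁₂ and 134[1] by S₁₄. A loop then goes round S₁₃, and t ≥ 16. This violates (N), since e ≤ 10. So the first choice holds in Q₃, and by symmetry in Q₁. This seals ad and bc, and leaves two options in each of Q₄ and Q₂. There are **3** classes, t = 14, 15².

**P(E⁻,1).** 123, a2c → 12c, a23; 124 → 12d; 134, ac4 → a34, 1cd; Q₁ as in P(a,1).

The edge 1b is sealed. Apply (R) to S₁₂ and S₂₃. Then Q₃ has one step, Q₄ has two parallel steps of a color p ∈ {1,3}, and Q₁ contains μ₄, μ₂ or μ₃.

If 134 → a34, then (H) leaves 134[1] with ac4[14] or [41]. The combination of μ₃ with p = 3 violates (N). This leaves 5·2 systems.

If 134 → 1cd, then μ₃ would give two loops through 34. With μ₄ or μ₂ the edge 3d is sealed, which forces 134[34], ac4[3]. This gives 4 systems.

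There is no symmetry, so there are **14** classes, t = 11², 12⁶, 13⁵, 14.

**P(E⁻,O,1,4).** 123, a2c → 12c, a23; 124, abd → 12d, ab4; and their images under (14)(23).

The edges 1b and c4 are sealed. By (R) in S₁₂ and S₃₄, all paths are single steps. There are two matchings in each of Q₄ and Q₁, and the symmetry exchanges these cubes. There are **3** classes, t = 13, 14, 15.

**P(E⁻,O⁻).** 123, 1bc, a2c → 12c, a23, abc; 124, 1bd → 12d, abd; and their images under (14)(23).

No edge is free, so there is no hairpin. By (−), the steps 124a and ab4d are absent. This forces 124[4] and 1bd[1], and symmetrically in Q₂.

A path of Q₄ through b3 would be 123[213] or 1bc[312], and Q₄ would then use each side of S₂₃ once. So Q₁ would contain μ₄, which seals b3, a contradiction.

Hence Q₄ contains a matching. Either all its steps have color 1, or two have color 2, or two have color 3. The same holds in Q₁, with 4 in place of 1. Choosing 2 in both cubes, or 3 in both, violates (N). The other seven systems form **3** classes, t = 13, 14, 15.

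The eight frames give **36** classes. Adding the five sections gives 13 + 11 + 78 + 36 + 36 = 174, which proves Theorem 3.1. ∎

## 4 Discussion

The coloring replaces a search among triangulated 3-spheres by the choice of a few paths in graphs with eight vertices. It also removes the need for a general isomorphism test, since only the symmetries of one frame have to be considered at a time.

Sorted by boundary, the classes number 2, 7, 14, 47, 19, 21 and 64 for K, B, Δ, D, Y, C and P. These are the totals for the boundaries a to g in Table 2 of Pellerin et al. [2018]. That table served as a check on the case analysis, but no step of the proof depends on it.

### 4.1 Future Work

Pellerin et al. also proved that exactly 171 of the triangulations have a geometrical realization. That result still rests on SAT and nonlinear solvers. It would be interesting to identify the three exceptions from their paths, and to construct coordinates for the others one frame at a time.
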